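# Spanning hypertrees without Pfaffians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caracciolo, Masbaum, Sokal and Sportiello showed that one can decide whether a 3-uniform hypergraph has a spanning hypertree by testing whether a random matrix is invertible. We give a short, self-contained proof of their theorem, over every field and with their error bound. One direction is the identity $\operatorname{tr}(A^{-1}A)=2n$. The other is Gaussian elimination. The proof uses no Pfaffians, no matrix-tree expansion and no Schwartz–Zippel lemma.

## 1. The theorem

Let $G=(V,E)$ be a 3-uniform hypergraph. The *incidence graph* of a set $S\subseteq E$ is the bipartite graph on $V\sqcup S$ that joins each triple to its three vertices. We call $S$ *connected* if this graph is connected, and a *spanning hypertree* if it is a tree.

The incidence graph has $|V|+|S|$ nodes and $3|S|$ edges. So a connected $S$ is a spanning hypertree exactly when $|V|=2|S|+1$. We may therefore assume that $V=\{0,1,\dots,2n\}$ with $n\ge1$.

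Let $u_1,\dots,u_{2n}$ be the standard unit column vectors, and put $u_0=0$. For a triple $e=\{i<j<k\}$, put
$$b_e=u_j-u_i,\qquad c_e=u_k-u_i .$$
Given weights $w=(w_e)_{e\in E}$ in a field, define the $2n\times 2n$ matrix
$$A(w)=\sum_{e\in E}w_e\,\bigl(b_ec_e^{\mathsf T}-c_eb_e^{\mathsf T}\bigr).$$
The triple $e$ contributes $w_e$ in positions $(i,j),(j,k),(k,i)$ and $-w_e$ in the transposed positions, with row and column $0$ omitted. Thus $A(w)$ is the matrix $\Lambda(i_0)$ of [1], with the root $i_0$ labelled $0$.

**Theorem.** *Let $F$ be any field, and let $Q\subseteq F$ be a set of $q\geq 1$ elements.*

**(a)** *If $G$ has no spanning hypertree, then $A(w)$ is singular for every $w\in F^E$.*

**(b)** *If $G$ has a spanning hypertree, and the weights are independent and uniform in $Q$, then $A(w)$ is invertible with probability at least $(1-1/q)^n\ge 1-n/q$.*

*Consequently, the spanning hypertree problem for 3-uniform hypergraphs is in $\mathsf{RP}$. One trial takes $O(n^3)$ field operations, and $k$ trials have one-sided error at most $(n/q)^k$.*

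The main result of [1] is the case $Q=F=\mathrm{GF}(q)$, with the bound $1-n/q$.

## 2. Previous proofs, and what is new

The proof in [1] applies the Schwartz–Zippel lemma [2, 3] to the Pfaffian matrix-tree theorem of Masbaum and Vaintrob [4]. Other proofs of the latter theorem are due to Abdesselam [5] and to Hirschman and Reiner [6].

The simplest previous proof that I know specializes Lovász's matrix criterion for linear matroid parity [7, 8]. Matoya and Oki [9, §3.5] work out this specialization for hypertrees. Apart from the two observations that open Section 3, that proof has three ingredients:

1. The Pfaffian, and Cayley's theorem $\det=\operatorname{Pf}^2$.
2. The expansion
$$\operatorname{Pf}A(w)=\sum_{|S|=n}\det\,(b_e,c_e)_{e\in S}\prod_{e\in S}w_e,$$
obtained from exterior algebra or a minor summation formula. A weaker statement about which monomials occur would also suffice.
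3. The Schwartz–Zippel lemma, applied to this polynomial of degree $n$.

The problem is in fact in $\mathsf P$, by Lovász's matroid matching algorithm [10]. For faster deterministic and randomized algorithms, see [11–14]. These stronger results have considerably longer proofs.

**What is new is the proof, which needs none of ingredients 1–3.** Its main step is Lemma 1: a minimal invertible sum of rank-two skew-symmetric matrices of order $2n$ has exactly $n$ terms, because each term contributes $2$ to the trace of the identity matrix. To my knowledge, this argument has not previously been used to prove the theorem or Lovász's criterion.

The individual tools are classical.

- The trace count is modelled on the usual proof of Foster's theorem on effective resistances [15].
- The calculation in Lemma 1 is a rank-two case of the Sherman–Morrison–Woodbury criterion. Harvey [16] and Cheung, Lau and Leung [12] use such updates to delete terms while preserving invertibility. They take the matrix criterion as known, whereas here deletion proves it.
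- The $2\times2$ pivot in Lemma 2 is the standard elimination step for skew-symmetric matrices.

I claim no novelty for the algorithm, or for the bound $(1-1/q)^n$, which can also be extracted from the Pfaffian expansion.

## 3. The proof

We use two observations about a set $S\subseteq E$.

**(O1)** *$S$ is a spanning hypertree if and only if it is connected and $|S|=n$.*

This was shown in Section 1.

**(O2)** *Over any field $K$, the vectors $b_e,c_e$ $(e\in S)$ span $K^{2n}$ if and only if $S$ is connected.*

Indeed, regard $x\in K^{2n}$ as a function on $V$ with $x_0=0$. The equations $b_e^{\mathsf T}x=c_e^{\mathsf T}x=0$ say that $x$ is constant on $e$. Taken over all $e\in S$, they force $x=0$ exactly when $S$ is connected.

### From an invertible matrix to a hypertree

**Lemma 1.** *Over a field of characteristic zero, suppose that the $2n\times2n$ matrix*
$$A=\sum_{e\in S}w_e\bigl(b_ec_e^{\mathsf T}-c_eb_e^{\mathsf T}\bigr)$$
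*is invertible, but becomes singular when any one summand is deleted. Then $|S|=n$.*

*Proof.* The matrix $M=A^{-1}$ is skew-symmetric because $A$ is. Fix one summand and write it as $bc^{\mathsf T}-cb^{\mathsf T}$, absorbing the weight into $b$. Put $r=c^{\mathsf T}Mb$. Skew-symmetry gives
$$b^{\mathsf T}Mc=-r,\qquad b^{\mathsf T}Mb=c^{\mathsf T}Mc=0 .$$

By hypothesis, some $x\neq0$ satisfies $Ax=(bc^{\mathsf T}-cb^{\mathsf T})x$. That is,
$$x=(c^{\mathsf T}x)\,Mb-(b^{\mathsf T}x)\,Mc .$$
In particular, $b^{\mathsf T}x$ and $c^{\mathsf T}x$ are not both zero. Multiplying this equation on the left by $b^{\mathsf T}$ and by $c^{\mathsf T}$ gives
$$b^{\mathsf T}x=r\,b^{\mathsf T}x,\qquad c^{\mathsf T}x=r\,c^{\mathsf T}x .$$
Hence $r=1$, and so
$$\operatorname{tr}\bigl(M(bc^{\mathsf T}-cb^{\mathsf T})\bigr)=c^{\mathsf T}Mb-b^{\mathsf T}Mc=2 .$$
Adding over all summands gives $2|S|=\operatorname{tr}(MA)=2n$. ∎

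*Proof of (a).* Suppose that $A(w)$ is invertible for some $w\in F^E$. Replace the weights by indeterminates $z=(z_e)$. The integer polynomial $\det A(z)$ is nonzero, since it takes a nonzero value at $w$. So $A(z)$ is invertible over $\mathbb Q(z)$, a field of characteristic zero.

Delete summands from $A(z)$ one at a time, keeping the sum invertible, until no more can be deleted. Let $S$ be the set of triples that remain. By Lemma 1, $|S|=n$. The columns of the remaining invertible matrix lie in the span of the vectors $b_e,c_e$ $(e\in S)$, so $S$ is connected by (O2). By (O1), it is a spanning hypertree. ∎

### From a hypertree to an invertible matrix

A square matrix $C$ is *alternating* if $x^{\mathsf T}Cx=0$ for all $x$, or equivalently if it is skew-symmetric with zero diagonal. This property is preserved by linear combinations and by $C\mapsto P^{\mathsf T}CP$. The $2\times2$ alternating matrices are the multiples of
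$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

**Lemma 2.** *Let $C$ be a fixed alternating $2n\times2n$ matrix over $F$, and let $t_1,\dots,t_n$ be independent and uniform in $Q$. Then $C+\operatorname{diag}(t_1J,\dots,t_nJ)$ is invertible with probability at least $(1-1/q)^n$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Write
$$C=\begin{pmatrix}aJ&R\\-R^{\mathsf T}&C_0\end{pmatrix}.$$
With probability at least $1-1/q$, we have $a+t_1\ne0$. Fix such a value of $t_1$. Elimination with the pivot $(a+t_1)J$ shows that our matrix is invertible exactly when
$$\Bigl(C_0-\frac{1}{a+t_1}\,R^{\mathsf T}JR\Bigr)+\operatorname{diag}(t_2J,\dots,t_nJ)$$
is invertible. The matrix in parentheses is alternating and does not depend on $t_2,\dots,t_n$. By induction, the conditional probability of invertibility is at least $(1-1/q)^{n-1}$. ∎

*Proof of (b).* Let $T=\{e_1,\dots,e_n\}$ be a spanning hypertree. By (O2), the square matrix
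$$B=(b_{e_1},c_{e_1},\dots,b_{e_n},c_{e_n})$$
is invertible. Fix the weights outside $T$ arbitrarily, and let $A_0$ be their contribution to $A(w)$. Then
$$A(w)=B\,\Bigl(B^{-1}A_0(B^{-1})^{\mathsf T}+\operatorname{diag}(w_{e_1}J,\dots,w_{e_n}J)\Bigr)\,B^{\mathsf T}.$$
Apply Lemma 2 to the middle factor. ∎

### The algorithm

Choose random weights, and answer "yes" if $A(w)$ is invertible. Each triple affects at most six entries, so building the matrix and running Gaussian elimination take $O(|E|+n^3)=O(n^3)$ field operations. By (a), the answer "yes" is always correct. By (b), if a spanning hypertree exists, then $k$ independent trials all fail with probability at most $(n/q)^k$.

For an implementation with fair coins, let $q$ be the power of two with $2n\le q<4n$. Find a prime $p$ with $q\le p\le2q$ by trial division; one exists by Bertrand's postulate. Take $F=\mathbb F_p$ and $Q=\{0,\dots,q-1\}$. Field elements then have $O(\log n)$ bits, and one trial errs with probability at most $1/2$. So the problem is in $\mathsf{RP}$, and the theorem is proved. ∎

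## 4. Remarks

**What replaces the Pfaffian.** The determinant of $A(w)$ has degree $2n$. Counting degrees with it gives only a connected set of at most $2n$ triples, and an error bound of $2n/q$. Pfaffian proofs recover both factors of two by constructing a square root of the determinant. Here the first factor comes from each indispensable summand contributing $2$ to the trace. The second comes from the fact that a $2\times2$ alternating pivot depends on a single scalar.

**Membership in $\mathsf{RP}$ needs even less.** Suppose $F=\mathbb F_p$ for an odd prime $p>|E|$. The proof of Lemma 1 then works in $F$ itself and gives $|S|\equiv n\pmod p$. Each summand has rank at most two, so $n\le|S|<p$, and hence $|S|=n$. A prime of size $O(n^3)$ suffices, and with this choice the proof involves no determinants or polynomials at all.

The passage to $\mathbb Q(z)$ serves only to cover small characteristic. Some such step is needed for the trace count: in characteristic $p$, a sum of $p+1$ copies of $J$ is invertible, and deleting any one copy makes it singular.

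**Sharpness.** If $G$ is itself a hypertree, then $A_0=0$ in the proof of (b). So $A(w)$ is invertible exactly when all $n$ weights are nonzero, and the bound $(1-1/q)^n$ is attained whenever $0\in Q$.
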